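\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title{\textbf{Annealed Calder\'on--Zygmund estimates for elliptic operators
with random coefficients\\ on Lipschitz and rougher domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For elliptic systems with stationary random coefficients, we prove weighted
annealed Calder\'on--Zygmund and resolvent estimates for the Dirichlet problem
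on Lipschitz domains, and more generally on open sets with thick complement.
The stochastic exponent ranges over all of $(1,\infty)$. The spatial exponent
and the Muckenhoupt weight only have to be admissible for the associated
deterministic problems with constant coefficients, a requirement that cannot be
dropped. This proves a conjecture of Wang and Xu, who treated $C^1$ domains.
The main step is to construct one deterministic function that dominates, up to
a stationary random factor, the gradients of all normalized solutions vanishing
on a piece of the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

Annealed Calder\'on--Zygmund estimates bound the solution operator of an
elliptic equation with random coefficients in mixed norms, with the expectation
inside the spatial integral. They were developed on $\R^d$ by Duerinckx and
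Otto \cite{DO} and by Josien and Otto \cite{JO}, and they underlie many error
and fluctuation estimates in stochastic homogenization. For the Dirichlet
problem, Wang and Xu \cite{WX24} established them on $C^1$ domains, with
Muckenhoupt weights and with a resolvent parameter.

On a Lipschitz domain the spatial exponent $q$ is confined to an interval, even
for the Laplacian \cite{JK}. The annealed estimate known there
\cite[Theorem 1.1]{WX22} concerns symmetric coefficients and local averages of
the gradient, and it confines the stochastic exponent $p$ to the same interval.
For a scalar equation in $d\ge3$ it thus gives little more than three moments.
Wang and Xu conjectured in \cite[Remark 1.9]{WX24} that their three main
estimates keep the full range $1<p<\infty$ on Lipschitz domains. We prove this
by reducing the annealed estimates, on a much larger class of domains, to
deterministic estimates for constant coefficients.

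Let $d\ge2$, and let $-\nabla\cdot a\nabla$ act on functions with $n\ge1$
components.\footnote{We use scalar notation. Unless $n=1$ is stated, all
arguments apply to systems. Functions may be complex valued, and the dot is
bilinear.} The coefficient field is real and satisfies, for some
$\lambda\in(0,1)$,
\begin{equation}\label{a:1}
\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\lambda^{-1}|\xi|
\qquad\text{for all real }\xi\text{ and }x\in\R^d.
\end{equation}
The ensemble $\langle\cdot\rangle$ is stationary and ergodic, and for some
$\alpha\in(0,1)$
\begin{equation}\label{a:2}
\big\langle[a]_{C^{0,\alpha}(B_1)}^s\big\rangle<\infty
\qquad\text{for all }s<\infty.
\end{equation}
Let $\bar a$ be the homogenized tensor and $(\phi,\sigma)$ the extended
corrector of \cite[Lemma 1]{GNO}. Its gradient is stationary and square
integrable, and
\begin{equation}\label{cor}
a(e_i+\nabla\phi_i)=\bar ae_i+\nabla\cdot\sigma_i,\qquad
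\sigma_{ijk}=-\sigma_{ikj}.
\end{equation}
Let $(\phi^*,\sigma^*)$ belong to the transposed field $a^*$, and put
$\Psi=(\phi,\sigma,\phi^*,\sigma^*)$ and
\[
r_\epsilon(x):=\inf\Big\{r\ge1:\ \inf_c\fint_{B_R(x)}|\Psi-c|^2\le\epsilon^2R^2
\text{ for all }R\ge r\Big\}.
\]
Our only quantitative ergodicity assumption is
\begin{equation}\label{a:3}
\langle r_\epsilon(0)^s\rangle<\infty\qquad
\text{for all }\epsilon>0\text{ and }s<\infty.
\end{equation}
These assumptions are in force throughout. They cover the ensembles of
\cite{WX24}. Indeed, the spectral gap inequality and \eqref{a:2} give
$\langle|\Psi(x)-\Psi(0)|^s\rangle^{1/s}\lesssim_s\ln^{1/2}(2+|x|)$ for all
$s<\infty$ (see \cite[Section 4]{JO} and \cite[Section 2]{WX22}), and
\eqref{a:3} follows from Chebyshev's inequality, summed over dyadic $R$.
Condition \eqref{a:3} also holds for Gaussian ensembles with slow algebraic
decay of correlations \cite{GNO}.

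We study the energy solution of
\begin{equation}\label{pde}
\mu u-\nabla\cdot a\nabla u=\nabla\cdot f+g\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The data may be random, with $f\in L^2(\Omega)$ almost surely.

\begin{theorem}[annealed Calder\'on--Zygmund estimates]\label{thm:1}
Let $\Omega$ be a bounded Lipschitz domain. If $n=1$, let $q_0=4$ for $d=2$ and
$q_0=3$ for $d\ge3$. If $n\ge2$, assume $a=a^*$ and let $q_0=2d/(d-1)$. There is
$q_1>q_0$, depending only on $\Omega,\lambda,n$, such that the solution of
\eqref{pde} with $\mu=0$ and $g=0$ satisfies
\begin{equation}\label{A}
\Big(\int_\Omega\langle|\nabla u|^p\rangle^{\frac qp}\Big)^{\frac1q}
\lesssim\Big(\int_\Omega\langle|f|^{\bar p}\rangle^{\frac q{\bar p}}\Big)^{\frac1q}
\end{equation}
for $q_1'<q<q_1$ and all $1<p<\bar p<\infty$. Neither $q_1$ nor the constant
changes when $\Omega$ is dilated.
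\end{theorem}

The general statement needs two definitions.

\begin{definition}[thick complement]
An open set $\Omega\subsetneq\R^d$ has \emph{thick complement}, with constant
$M_0$, if
\begin{equation}\label{thick}
\int_B|v|\le M_0\,r_B\int_B|\nabla v|
\end{equation}
for all $v\in C_c^\infty(\Omega)$ and all balls $B$, of any radius $r_B$,
centered in $\R^d\setminus\Omega$. We write
$\delta(x)=\dist(x,\R^d\setminus\Omega)$.
\end{definition}

By Poincar\'e's inequality, \eqref{thick} holds if $|B\setminus\Omega|\ge c|B|$
for these balls. This covers bounded Lipschitz domains, domains above Lipschitz
graphs and convex domains. It also holds for every simply connected
$\Omega\subsetneq\R^2$, since $v$ then has a zero on each circle concentric
with $B$.

\begin{definition}[admissible pairs]
Let $1<q<\infty$ and $\omega\in A_q$, that is,
$[\omega]_{A_q}:=\sup_B(\fint_B\omega)(\fint_B\omega')^{q-1}<\infty$ with
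$\omega':=\omega^{1-q'}$. Put
\[
\|h\|_{q,\omega}:=\Big(\int|h|^q\omega\Big)^{1/q},\qquad
\|h\|_{q,p,\omega}:=\big\|\langle|h|^p\rangle^{1/p}\big\|_{q,\omega}.
\]
For a constant elliptic tensor $A$, let $K_A(q,\omega)\le\infty$ be the best
constant in $\|\nabla v\|_{q,\omega}\le K_A\|f\|_{q,\omega}$, where
$f\in L^2(\Omega)$ is deterministic and $v$ is the energy solution of
$-\nabla\cdot A\nabla v=\nabla\cdot f$ in $\Omega$, $v=0$ on $\partial\Omega$.
Let $\mathcal C$ be the compact set consisting of $\bar a$ and the support of
the law of $a(0)$. The pair $(q,\omega)$ is \emph{admissible} if
$K_A(q,\omega)<\infty$ for every $A\in\mathcal C$.
\end{definition}

A Neumann series shows that if $K_A$ is finite at some $A$, it is bounded in a
neighborhood of $A$. Hence $K:=\sup_{A\in\mathcal C}K_A(q,\omega)$ is finite
for an admissible pair.

\begin{theorem}[weighted annealed Calder\'on--Zygmund estimates]\label{thm:2}
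Let $\Omega$ have thick complement, $1<q<\infty$ and $\omega\in A_q$.
\begin{itemize}
\item[(a)] If $(q,\omega)$ is admissible, then the solution of \eqref{pde} with
$\mu=0$ and $g=0$ satisfies
\begin{equation}\label{B}
\|\nabla u\|_{q,p,\omega}\lesssim\|f\|_{q,\bar p,\omega}
\qquad\text{for all }1<p<\bar p<\infty.
\end{equation}
The constant depends on $\Omega$ and $\omega$ only through $M_0$,
$[\omega]_{A_q}$ and $K$.
\item[(b)] If \eqref{B} holds for one pair $(p,\bar p)$, uniformly over the
dilates $(R\Omega,\omega(\cdot/R))$, $R\ge1$, then $K_{\bar a}(q,\omega)<\infty$.
\end{itemize}
\end{theorem}

For the resolvent problem we fix $\theta\in(0,\pi/2)$ and assume that
\begin{equation}\label{a:4}
\text{either }\ \mu\ge0,\qquad\text{or }\ a=a^*\ \text{ and }\
|\arg\mu|\le\pi-\theta.
\end{equation}

\begin{theorem}[resolvent estimates]\label{thm:3}
Let $\Omega$ have thick complement, let $(q,\omega)$ be admissible, and assume
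\eqref{a:4}. Put $m(x):=|\mu|^{1/2}+1/\delta(x)$, and let $g/m\in L^2(\Omega)$
almost surely. For all $1<p<\bar p<\infty$ the solution of \eqref{pde} satisfies
\begin{equation}\label{C}
\|\nabla u\|_{q,p,\omega}+\|mu\|_{q,p,\omega}
\lesssim\|f\|_{q,\bar p,\omega}+\|g/m\|_{q,\bar p,\omega}.
\end{equation}
The constant is as in \eqref{B}, and depends on $\mu$ only through $\theta$.
\end{theorem}

If $\Omega$ has diameter $R_0$, then $m\ge(|\mu|+R_0^{-2})^{1/2}$, which is the
factor in \cite[Theorem 1.5]{WX24}.

\begin{remark}[examples]
By Lemma \ref{lem:const}, all $1<q<\infty$ and $\omega\in A_q$ are admissible
on bounded $C^1$ domains and half-spaces, which recovers
\cite[Theorems 1.2, 1.4 and 1.5]{WX24} for these domains. The same is true on
every convex domain when $n=1$. On a bounded Lipschitz domain, with $n=1$ or
$a=a^*$, the pairs $(q,1)$ of Theorem \ref{thm:1} are admissible, and so is
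$(2,\dist(\cdot,\partial\Omega)^s)$ for $|s|<1$.
\end{remark}

\begin{remark}[sharpness]
A constant field $a\equiv A$ satisfies our assumptions, and for it \eqref{B}
implies $K_A<\infty$. So, for given $\Omega,q,\omega$, the annealed estimate
holds for all ensembles if and only if the deterministic estimate holds for all
constant tensors. For each single scalar ensemble, Theorem \ref{thm:2}(b) and
the counterexamples of \cite{JK} show that $q_0$ cannot be increased in
Theorem \ref{thm:1}. For systems with $d\ge4$ we do not determine the best
$q_0$, but any improvement for constant coefficients carries over.
\end{remark}

\begin{remark}[unbounded domains]
The estimates of \cite{WX24} are also stated for exterior domains, which do not
have thick complement and are not treated here. There \eqref{A} cannot hold for
all $q$. Let $d\ge3$, $a=I$, $\Omega=\{|x|>1\}$ and $h=1-|x|^{2-d}$. Take
$u=\eta(\cdot/R)h$, where $\eta\in C_c^\infty(B_2)$ equals $1$ on $B_1$, and
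$f=\nabla(h-u)$. For $q>d$ and $R\to\infty$ we have
$\|f\|_{L^q}\lesssim R^{d/q-1}\to0$, while $\|\nabla u\|_{L^q}\gtrsim1$.
\end{remark}

\begin{remark}[related work]
Apart from \cite{WX22,WX24}, the closest result is due to Shen
\cite[Theorem 1.2]{Shen}. For periodic VMO coefficients on bounded Lipschitz
domains, $q=2$ and $\omega\in A_1$, he reduced the weighted estimate to the
homogenized and the locally averaged tensors. Admissibility is the analogue of
his hypothesis. For periodic H\"older coefficients the field $\chi$ in Theorem
\ref{thm:4} below is bounded, so that theorem extends the reduction to all $q$
and all $\omega\in A_q$. It also gives \eqref{B} with $\bar p=p$ for such
coefficients. On Lipschitz domains this was left open in
\cite[Section 1.1]{WX22} even for constant ones. For boundary regularity on
smooth domains and convex polytopes see \cite{BFJR}, and for parabolic annealed
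estimates see \cite{GX}.
\end{remark}

\subsection{Organization of the paper}

The real-variable arguments of \cite{WX22,WX24} start from the case $p=q$, and
this ties $p$ to the range of $q$. We instead dominate the solution operator by
an interior part and a \emph{positive deterministic} operator on $L^q(\omega)$.
By Minkowski's inequality, such an operator acts on $L^q(\omega;L^p)$ for every
$p$.

Section \ref{s2} collects Hardy and Caccioppoli inequalities. Section \ref{s3}
treats the interior part, using the mean-value property of \cite{GNO}, Lerner's
theorem \cite{Le} and Rubio de Francia extrapolation.

Section \ref{s4} dominates all local solutions of a constant-coefficient system
by one function. It uses the low-rank approximability that comes from iterating
Caccioppoli's inequality, as in Bebendorf and Hackbusch \cite{BH}. A related
compactness argument appears in \cite[Lemma 4]{BGO}.

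Section \ref{s5} passes to random coefficients. We compare with constant
coefficients scale by scale, in the tradition of \cite{AL,CP}, and record the
result in a deterministic product along a tree of cubes.

Section \ref{s6} proves the main theorems. The results we quote are stated in
Section \ref{s7}.

\subsection{Notations}

\begin{enumerate}
\item \emph{Estimates.} Constants in $\lesssim$ are deterministic. They may
depend on $d,n,\lambda,\alpha,\theta,M_0,K$, $[\omega]_{A_q}$, the exponents
involved, and the moments in \eqref{a:2} and \eqref{a:3}.
\item \emph{Derivatives.} We put $\kappa:=|\mu|^{1/2}$ and
$Du:=(\nabla u,\kappa u)$. Condition \eqref{a:4} is always assumed.
\item \emph{Geometry.} The set $\Omega$ always has thick complement. The ball
$tB$ is concentric with $B$ and has radius $tr_B$.
\item \emph{Functions.} Functions on $\Omega$ are extended by zero. We write
$[h]_B:=(\fint_B|h|^2)^{1/2}$ and $\omega(E):=\int_E\omega$, and $\mathcal M$ is
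the uncentered maximal operator.
\end{enumerate}

\section{Preliminaries}\label{s2}

Let $V_0$ be the completion of $C_c^\infty(\Omega)$ for $\|\nabla u\|_{L^2}$,
and $V$ its completion for $\|Du\|_{L^2}$. Energy solutions are weak solutions
in these spaces.

\begin{lemma}[Hardy inequalities]
The space $V_0$ embeds in $H^1_{\rm loc}(\R^d)$. For $u\in V_0$ and balls $B$
centered outside $\Omega$,
\begin{equation}\label{poin}
[u]_B\lesssim r_B[\nabla u]_B.
\end{equation}
For $1<p,q<\infty$, $\omega\in A_q$ and possibly random $u\in V_0$,
\begin{equation}\label{hardy}
\|u/\delta\|_{q,p,\omega}\lesssim\|\nabla u\|_{q,p,\omega}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\Omega)$. Applying \eqref{thick} to $|u|^2$ gives
\eqref{poin}. Given $x\in\Omega$, let $B$ have radius $2\delta(x)$ and be
centered at a nearest boundary point. The usual potential estimate for
$u(x)-\fint_Bu$, and \eqref{thick} for $\fint_Bu$, give
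\[
\frac{|u(x)|}{\delta(x)}\lesssim I(|\nabla u|)(x),\qquad
Ih(x):=\frac1{\delta(x)}\int_{B_{3\delta(x)}(x)}\frac{h(y)\,dy}{|x-y|^{d-1}}.
\]
Since $Ih\lesssim\mathcal Mh$, we get the embedding, and both inequalities
extend to $V_0$. Minkowski's inequality gives
$\langle|u/\delta|^p\rangle^{1/p}\lesssim I(\langle|\nabla u|^p\rangle^{1/p})$,
and \eqref{hardy} follows from Lemma \ref{lem:w}(a).
\end{proof}

By \eqref{a:4}, the real part of
$e^{-i(\arg\mu)/2}(a\nabla u\cdot\overline{\nabla u}+\mu|u|^2)$ is at least
$\lambda\sin(\theta/2)|Du|^2$. So we can define a bounded operator on
$L^2(\R^d)$ by $TF:=Du$, where $u\in V$ solves
\begin{equation}\label{T}
\int a\nabla u\cdot\overline{\nabla v}+\mu u\bar v=\int F\cdot\overline{Dv}
\qquad\text{for all }v\in V.
\end{equation}
Let $T_0$ be the same operator with $\R^d$ in place of $\Omega$. The adjoints
$T^*$ and $T_0^*$ correspond to $(a^*,\bar\mu)$. The ensemble of $a^*$ satisfies
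our assumptions and has homogenized tensor $\bar a^*$. By duality,
\begin{equation}\label{dual}
K_{A^*}(q',\omega')=K_A(q,\omega).
\end{equation}
Thus every result below for $(a,\mu,q,\omega)$ also applies to
$(a^*,\bar\mu,q',\omega')$.

A \emph{local solution} in a ball $B$ is a function $u\in H^1_{\rm loc}(B)$ with
$\eta u\in H_0^1(\Omega)$ for all $\eta\in C_c^\infty(B)$ and
$\mu u-\nabla\cdot a\nabla u=0$ in $B\cap\Omega$. In particular, $u=0$ a.e.\ in
$B\setminus\Omega$. When $(a,\mu)$ is replaced by $(A,0)$, we speak of a
\emph{local $A$-solution}.

\begin{lemma}[local estimates]\label{lem:loc}
Let $t>1$, $k\ge0$, and let $u$ be a local solution in $tB$. Then
\begin{gather}
[Du]_B\lesssim_t r_B^{-1}[u]_{tB},\qquad
[u]_B\lesssim_t\fint_{tB}|u|,\label{cacc}\\
[Du]_B\lesssim_{t,k}(1+\kappa r_B)^{-k}[Du]_{tB}.\label{decay}
\end{gather}
If $u$ instead solves $\mu u-\nabla\cdot a\nabla u=0$ in all of $tB$, these
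estimates remain true, and also
\begin{equation}\label{rh}
[Du]_B\lesssim_t\fint_{tB}|Du|.
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\eta^2u$ gives Caccioppoli's inequality, the first in
\eqref{cacc}. It contains $[u]_B\lesssim(\kappa r_B)^{-1}[u]_{tB}$. Iterating
this over intermediate balls gives \eqref{decay} when $\kappa r_B\ge1$, and the
other case is trivial. Caccioppoli's and Sobolev's inequalities give a weak
reverse H\"older inequality for $|u|$ on all balls inside $tB$. Lemma
\ref{lem:w}(c) then gives the second estimate in \eqref{cacc}.

For \eqref{rh}, take $2B'\Subset tB$ and test with $\eta^2(u-c)$, where
$c=\fint_{2B'}u$. The Sobolev--Poincar\'e inequality gives
\[
[Du]_{B'}\lesssim r_{B'}^{-1}[u-c]_{2B'}+\kappa|c|
\lesssim\Big(\fint_{2B'}|Du|^{\frac{2d}{d+2}}\Big)^{\frac{d+2}{2d}},
\]
and we apply Lemma \ref{lem:w}(c) again.
\end{proof}

Finally, for $0<\epsilon\le1$ we define the stationary field
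\begin{equation}\label{rho}
\rho_\epsilon(x):=\Big(\frac{\epsilon}{1+[a]_{C^{0,\alpha}(B_1(x))}}\Big)^{1/\alpha}\le1.
\end{equation}
Then $|a-a(x)|\le\epsilon$ on $B_{\rho_\epsilon(x)}(x)$, and $1/\rho_\epsilon$
has all moments by \eqref{a:2}.

\section{Interior estimates}\label{s3}

\begin{proposition}\label{P:int}
There is a stationary field $\chi_0\ge1$ with all moments finite, independent of
$\mu$, with the following properties. Every solution of
$\mu u-\nabla\cdot a\nabla u=0$ in $B_r(x)$, or of the adjoint equation,
satisfies
\begin{equation}\label{mv}
|Du(x)|\le\chi_0(x)\fint_{B_r(x)}|Du|.
\end{equation}
For all $1<p,q<\infty$, $\omega\in A_q$ and random $F\in L^2(\R^d)$,
\begin{equation}\label{whole}
\|\chi_0^{-1}T_0F\|_{q,\omega}\lesssim\|\chi_0F\|_{q,\omega}\ \text{ a.s.},
\qquad
\|\chi_0^{-1}T_0F\|_{q,p,\omega}\lesssim\|\chi_0F\|_{q,p,\omega}.
\end{equation}
\end{proposition}

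In \eqref{mv}, $Du$ is continuous by Schauder theory. The passage from
\eqref{mv} to \eqref{whole} uses no equation.

\begin{lemma}\label{lem:abs}
Let $S$ be a bounded linear operator on $L^2(\R^d;\mathbb C^k)$, and let
$\chi:\R^d\to[1,\infty)$ be measurable. Suppose that whenever $F$ vanishes in an
open set $O$,
\[
|SF(x)|\le\chi(x)\fint_{B_r(x)}|SF|
\qquad\text{for a.e. }x\in O\text{ and all }B_r(x)\subset O,
\]
and that the same holds for $S^*$. Then
$\|\chi^{-1}SF\|_{p,w}\le C\|\chi F\|_{p,w}$ for $F\in L^2$, $1<p<\infty$ and
$w\in A_p$. Here $C$ depends only on $d,k,p$ and upper bounds for $\|S\|$ and
$[w]_{A_p}$.
\end{lemma}

\begin{proof}
We claim that if $1<s\le2$, $b$ is a function with $0\le b\le1$, and $Sb$ is
bounded on $L^s$, then $\chi^{-1}Sb$ is bounded on $L^p(w)$ for $p>s$ and
$w\in A_{p/s}$. Let $Q\ni x$ be a cube of side $\ell$. For a.e.\ $\xi\in Q$, the
hypothesis in $B_\ell(\xi)\subset3Q$ gives
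\[
|\chi^{-1}S(bF\one_{\R^d\setminus3Q})(\xi)|
\lesssim\fint_{3Q}|S(bF)|+\fint_{3Q}|S(bF\one_{3Q})|
\lesssim\mathcal M(SbF)(x)+\mathcal M(|F|^s)(x)^{1/s}.
\]
The right-hand side is of weak type $(s,s)$, and so is $\chi^{-1}Sb$. The claim
follows from Lemma \ref{lem:lerner}, applied to each component of $F$.

Apply the claim to $S^*$ with $b=1$, $s=2$ and $w=1$. Then $\chi^{-1}S^*$ is
bounded on $L^{s'}$ for all $2<s'<\infty$. By duality, $S\chi^{-1}$ is bounded
on $L^s$ for all $1<s<2$. Given $w\in A_p$, choose $s<\min\{2,p\}$ with
$w\in A_{p/s}$, and apply the claim with $b=\chi^{-1}$. This proves the estimate
when $\chi F$ is bounded with compact support. The general case follows by
truncation and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:int}]
In Steps 1 and 2 all balls are centered at $x$.

\step1 \emph{The case $\mu=0$.} Let $\epsilon_0$ be as in Lemma \ref{lem:gno}
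and put $\Lambda:=C(r_{\epsilon_0}(x)/\rho_1(x))^{d/2}$. If
$\nabla\cdot a\nabla v=0$ in $B_R$, then
\begin{equation}\label{mv0}
[\nabla v]_{B_\rho}\le\Lambda[\nabla v]_{B_R}\qquad\text{for }0<\rho\le R.
\end{equation}
Indeed, we use Lemma \ref{lem:gno} for radii above $r_{\epsilon_0}(x)$, the
Schauder estimate for radii below $\rho_1(x)$, and the ratio of volumes in
between.

\step2 \emph{Proof of \eqref{mv}.} Let $R\le r/4$, $B^j=B_{2^{-j}R}$ and
$E_j=[Du]_{B^j}$. Let $v_j$ be $a$-harmonic in $B^j$ with
$u-v_j\in H_0^1(B^j)$. The energy estimate gives
$[\nabla(u-v_j)]_{B^j}\lesssim2^{-j}\kappa RE_j$. On $B^k$ write
\[
u=v_0+\sum_{j<k}(v_{j+1}-v_j)+(u-v_k),
\]
and apply \eqref{mv0} to $v_0$ in $B^0$ and to $v_{j+1}-v_j$ in $B^{j+1}$.
Poincar\'e's inequality, applied to the successive means of $u$, also gives
$\kappa[u]_{B^k}\lesssim E_0+\kappa R\sum_{j\le k}2^{-j}E_j$. Together,
\[
E_k\lesssim\Lambda E_0+\Lambda\kappa R\max_{j\le k}E_j.
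\]
Choose $R=\min\{r/4,c/(\Lambda\kappa)\}$ with $c$ small. The last term is then
absorbed, and letting $k\to\infty$ gives
\[
|Du(x)|\lesssim\Lambda E_0
\lesssim\Lambda^{1+\frac d2}(1+\kappa r)^{\frac d2}[Du]_{B_{r/4}}
\lesssim\Lambda^{1+\frac d2}\fint_{B_r}|Du|,
\]
by \eqref{decay} and \eqref{rh}. So we take $\chi_0=C\Lambda^{1+d/2}$. The
adjoint case is identical.

\step3 \emph{Proof of \eqref{whole}.} By \eqref{mv}, Lemma \ref{lem:abs} applies
to $T_0$ in almost every realization. This is the first estimate. Use it with
the exponent $p$ and any deterministic $w\in A_p$, and take expectations:
\[
\int\langle|\chi_0^{-1}T_0F|^p\rangle\,w
\le C([w]_{A_p})\int\langle|\chi_0F|^p\rangle\,w.
\]
Lemma \ref{lem:w}(b) gives the second estimate.
\end{proof}

\section{A majorant for constant coefficients}\label{s4}

In this section $A$ is a constant elliptic tensor with $K_A(q,\omega)\le K$. We
abbreviate $\|\cdot\|=\|\cdot\|_{q,\omega}$ and $Ev=|\nabla v|+|v|/\delta$.

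\begin{proposition}\label{P:env}
There is $\beta>0$ such that for every ball $B\not\subset\Omega$ one can find a
function $H=H_{A,B}\ge0$, vanishing outside $B\cap\Omega$, with
\begin{equation}\label{H1}
\|(r_B/\delta)^{1+\beta}H\|\lesssim\omega(B)^{1/q}
\end{equation}
and
\begin{equation}\label{H2}
|v|\le[v]_{8B}\,H\quad\text{a.e. in }B,
\quad\text{for every local $A$-solution }v\in L^2(8B).
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:comm}
Let $v\in V_0$ solve $-\nabla\cdot A\nabla v=\nabla\cdot f+g$ in $\Omega$, with
$f,\delta g\in L^2(\Omega)$. Then
\begin{equation}\label{c1}
\|Ev\|\lesssim\|f\|+\|\delta g\|.
\end{equation}
Let $\zeta\ge0$ be Lipschitz on $\Omega$ with bounded support, on which $f=0$.
Then, with $C_1\ge1$ independent of $\zeta$,
\begin{equation}\label{c2}
\|\zeta Ev\|\le C_1\big(\|\delta|\nabla\zeta|Ev\|+\|\zeta\delta g\|\big).
\end{equation}
\end{lemma}

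\begin{proof}
Let $h$ be bounded with compact support, and let $z\in V_0$ solve
$-\nabla\cdot A^*\nabla z=\nabla\cdot h$. By \eqref{dual} and \eqref{hardy},
$\|Ez\|_{q',\omega'}\lesssim\|h\|_{q',\omega'}$. Hence
\[
\Big|\int h\cdot\nabla v\Big|=\Big|\int f\cdot\nabla z-gz\Big|
\lesssim(\|f\|+\|\delta g\|)\|h\|_{q',\omega'}.
\]
This and \eqref{hardy} give \eqref{c1}. The function $\zeta v\in V_0$ solves
\[
-\nabla\cdot A\nabla(\zeta v)
=-\nabla\cdot(Av\nabla\zeta)-\nabla\zeta\cdot A\nabla v+\zeta g.
\]
Apply \eqref{c1} to it, and use $|v\nabla\zeta|\le\delta|\nabla\zeta|Ev$ and
$\zeta Ev\le E(\zeta v)+|v\nabla\zeta|$.
\end{proof}

The next lemma gains a small power of $\delta$, by the classical device of
absorbing a commutator with Hardy's inequality.

\begin{lemma}\label{lem:gain}
Let $\beta=1/(4C_1)$ and $B\not\subset\Omega$. Every local $A$-solution $v$ in
$4B$ satisfies
\begin{equation}\label{gain}
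\|\one_{B\cap\Omega}(r_B/\delta)^{1+\beta}v\|\lesssim\omega(B)^{1/q}[v]_{2B}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling let $r_B=1$. Then $\delta\le3$ on $2B$.

\step1 \emph{An a priori estimate.} Suppose that $v$ is as in Lemma
\ref{lem:comm}, that $f$ and $g$ vanish on $3B$, and that $\|Ev\|<\infty$. Put
$\psi=\dist(\cdot,\R^d\setminus2B)$, $k=d+2$ and
$\zeta=\psi^k\max\{\delta,t\}^{-\beta}$ with $t>0$. On $2B\cap\Omega$,
\[
\delta|\nabla\zeta|\le(\beta+k\delta/\psi)\,\zeta.
\]
Where $k\delta\le\beta\psi$, this gives $C_1\delta|\nabla\zeta|\le\zeta/2$. That
region can be absorbed into the left-hand side of \eqref{c2}, which is finite.
At any other $x\in2B\cap\Omega$, the ball of radius $\beta\psi(x)/k$ about $x$
lies in $2B\cap\Omega$. Interior estimates then give
$Ev(x)\lesssim\psi(x)^{-1-d/2}[v]_{2B}$. At such a point we also have
$\delta|\nabla\zeta|\le2k\delta^{1-\beta}\psi^{k-1}\lesssim\psi^{d+1}$. Therefore
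$\|\zeta Ev\|\lesssim\omega(2B)^{1/q}[v]_{2B}$. Since $\psi\ge1$ on $B$ and
$\omega$ is doubling, letting $t\to0$ gives \eqref{gain}.

\step2 \emph{The general case.} Let $\eta\in C_c^\infty(4B)$ equal $1$ on $3B$.
Then $\eta v$ solves the equation of Lemma \ref{lem:comm} with $f=-Av\nabla\eta$
and $g=-\nabla\eta\cdot A\nabla v$. Let $v_j\in V_0$ be the solution with data
$(f,g)\one_{\{\delta>1/j\}}$. These data have compact support, vanish on $3B$,
and are bounded by interior regularity. So $\|Ev_j\|<\infty$ by \eqref{c1}, and
Step 1 applies to $v_j$. The energy estimate gives $v_j\to\eta v$ in $V_0$, and
hence in $L^2(2B)$. Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:env}]
Let $\mathcal H_t$ be the space of local $A$-solutions in $L^2(tB)$, with norm
$[\,\cdot\,]_{tB}$. By Caccioppoli's inequality it is a Hilbert space, and for
$4\le t<t'\le8$ the restriction $\mathcal H_{t'}\to\mathcal H_t$ factors through
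the embedding $H^1(tB)\subset L^2(tB)$. By Weyl's law its singular values satisfy
$s_j\le C(t,t')j^{-1/d}$.

Write the restriction $\mathcal H_8\to\mathcal H_4$ as a product of $2d$ such
maps. The inequality $s_{i+j-1}(S_1S_2)\le s_i(S_1)s_j(S_2)$ shows that its
singular values satisfy $s_j\lesssim j^{-2}$. Its Schmidt decomposition is
\[
v|_{4B}=\sum_js_j\,(v,y_j)_{\mathcal H_8}\,v_j,
\]
with $(y_j)$ orthonormal in $\mathcal H_8$ and $(v_j)$ orthonormal in
$\mathcal H_4$. Put $H=\one_{B\cap\Omega}\sum_js_j|v_j|$. Then \eqref{H2} holds,
and \eqref{H1} follows by applying \eqref{gain} to each $v_j$ and summing.
\end{proof}

\section{A majorant for random coefficients}\label{s5}

\begin{proposition}\label{P:maj}
Let $(q,\omega)$ be admissible. There are $\nu>0$, a stationary field
$\chi_1\ge\chi_0$ with all moments finite, and \emph{deterministic} functions
$\Phi_r:\Omega\to(0,\infty)$, $r>0$, all independent of $\mu$, such that:
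\begin{itemize}
\item[(i)] almost surely, for a.e.\ $x\in\Omega$, all $r>0$ and all local
solutions $u$ in $B_r(x)$,
\begin{equation}\label{M1}
|Du(x)|\le\chi_1(x)\,\Phi_r(x)\,[Du]_{B_r(x)};
\end{equation}
\item[(ii)] for every ball $B$ of radius $5r$,
\begin{equation}\label{M2}
\|\one_{B\cap\Omega}(r/\delta)^\nu\Phi_r\|_{q,\omega}\lesssim\omega(B)^{1/q}.
\end{equation}
\end{itemize}
\end{proposition}

\subsection{Approximation at one scale}

\begin{lemma}\label{lem:app}
For every $\tau>0$ there is
$\epsilon=\epsilon(\tau,d,n,\lambda,\theta,M_0)\in(0,1)$ with the following
property. Let $A\in\mathcal C$, let $B$ be a ball with $\kappa r_B\le\epsilon$,
and assume that either
\begin{itemize}
\item[(a)] $|a-A|\le2\epsilon$ on $B$, or
\item[(b)] $A=\bar a$ and $\inf_c[\Psi-c]_B\le\epsilon r_B$.
\end{itemize}
Then for every local solution $u\in L^2(2B)$ there is a local $A$-solution $v$
in $B$ with $[u-v]_B\le\tau[u]_{2B}$.
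\end{lemma}

\begin{proof}
Normalize $r_B=1$ and $[u]_{2B}=1$, so that $[Du]_B\lesssim1$. The open set
$U=B\cap\Omega$ has thick complement, because a ball centered outside $U$ is
centered outside $\Omega$ or outside $B$. Put
$\delta_U=\dist(\cdot,\R^d\setminus U)\le1$.

\step1 \emph{Duality.} Let $w,z\in H_0^1(U)$ solve
$\nabla\cdot A\nabla w=\nabla\cdot A\nabla u$ and
$-\nabla\cdot A^*\nabla z=\bar w$ in $U$. Then $v=u-w$ is a local $A$-solution in
$B$, and $\|w\|_{H^1}+\|z\|_{H^1}\lesssim1$. Testing the three equations gives
\begin{equation}\label{w2}
\int|w|^2=\int\nabla z\cdot A\nabla u
=\int\nabla z\cdot(A-a)\nabla u-\mu\int zu.
\end{equation}
The last term is $O(\epsilon^2)$. In case (a) the other term is $O(\epsilon)$,
and we are done. Assume (b) from now on.

\step2 \emph{Removing the boundary layer.} Let $0<t<1/2$. Apply \eqref{c2} to
$z$ on $U$, with exponent $2$, weight $1$ and
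$\zeta=\max\{\delta_U,2t\}^{-\beta_0}$. For this exponent and weight, the
hypothesis of Section \ref{s4} is just the energy estimate. Since
$\delta_U|\nabla\zeta|\le\beta_0\zeta$ and $\zeta\delta_U\le1$, a small fixed
$\beta_0\in(0,1)$ gives $\|\zeta\nabla z\|_{L^2}\lesssim1$. Thus
\[
\|\nabla z\|_{L^2(\{\delta_U<2t\})}\lesssim t^{\beta_0}.
\]
Let $\eta$ be a cut-off with $\eta=0$ where $\delta_U\le t$, $\eta=1$ where
$\delta_U\ge2t$, and $|\nabla\eta|\le1/t$. The interior $H^2$ estimate gives
$\|\eta\nabla z\|_{H^1}\lesssim1/t$. Mollifying $\eta\nabla z$ at scale $t^2$, we
obtain a field $h\in C_c^\infty(U)$ with
\[
\|\nabla z-h\|_{L^2}\lesssim t^{\beta_0},\qquad\|h\|_{W^{1,\infty}}\le C(t).
\]

\step3 \emph{The homogenization commutator} (cf.\ \cite[Section 2]{JO}). Subtract
from $\phi^*$ and $\sigma^*$ their means over $B$. By \eqref{cor} for $a^*$,
\[
e_i\cdot(a-\bar a)\nabla u
=(\nabla\cdot\sigma_i^*)\cdot\nabla u-\nabla\phi_i^*\cdot a\nabla u.
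\]
Multiply by $h_i$, sum over $i$ and integrate. Using the skew-symmetry of
$\sigma_i^*$, and testing the equation for $u$ with $h_i\phi_i^*$, we find
\[
\int h\cdot(a-\bar a)\nabla u
=\int\phi_i^*\nabla h_i\cdot a\nabla u
-\sigma^*_{ijk}\partial_kh_i\,\partial_ju+\mu h_i\phi_i^*u.
\]
By (b), the modulus of this is at most $C(t)\epsilon$. So \eqref{w2} gives
$\int|w|^2\le Ct^{\beta_0}+C(t)\epsilon$. Choose first $t$ and then $\epsilon$.
\end{proof}

\subsection{Iteration along a tree of cubes}

\begin{proof}[Proof of Proposition \ref{P:maj}]
Let $N\ge64$ be an integer, to be fixed in Step 1. Let $\mathcal D_j$,
$j\in\mathbb Z$, be nested partitions of $\R^d$ into cubes of diameter $N^j$. For
$Q\in\mathcal D_j$, put $r_Q=N^j$ and let $B_Q$ be the concentric ball of radius
$2r_Q$.

Call $Q$ a \emph{boundary cube} if it contains a point $x\in\Omega$ with
$\delta(x)\le r_Q$. In that case $B_Q\not\subset\Omega$, and the parent of $Q$ is
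also a boundary cube. Write $P\prec Q$ if $P$ is a boundary cube with parent
$Q$. Then $32B_P\subset B_Q$, and $\delta\le66r_Q/N$ on $32B_P$.

\step1 \emph{Deterministic growth factors.} For a function $u$ put
$e(Q)=r_Q^{-1}[u]_{16B_Q}$. Let $\tau=\frac14N^{-1-d/2}$, $A\in\mathcal C$ and
$P\prec Q$. Suppose that $u$ is a local solution in $16B_Q$ and that Lemma
\ref{lem:app} applies to $A$ and $B=8B_Q$. The resulting $v$ satisfies
$[v]_{8B_Q}\lesssim[u]_{16B_Q}$. By \eqref{cacc} for $v$, and \eqref{H2},
\[
[u]_{16B_P}\le[v]_{16B_P}+N^{d/2}[u-v]_{8B_Q}
\le\Big(C_2\fint_{32B_P}H_{A,B_Q}+N^{d/2}\tau\Big)[u]_{16B_Q},
\]
with $C_2$ independent of $N$. In other words,
\begin{equation}\label{one}
e(P)\le\gamma_A(P)\,e(Q),\qquad
\gamma_A(P):=\frac14+C_2N\fint_{32B_P}H_{A,B_Q}.
\end{equation}

The numbers $\gamma_A(P)$ are deterministic and are defined for all boundary
cubes. On $32B_P\cap\Omega$ we have $N\lesssim N^{-\beta}(r_Q/\delta)^{1+\beta}$,
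and the balls $32B_P$ have bounded overlap. So \eqref{avg} and \eqref{H1} give
\[
\sum_{P\prec Q}\omega(P)\Big(N\fint_{32B_P}H_{A,B_Q}\Big)^q
\lesssim N^{-\beta q}\big\|(r_Q/\delta)^{1+\beta}H_{A,B_Q}\big\|_{q,\omega}^q
\lesssim N^{-\beta q}\omega(Q),
\]
with constants independent of $N$, $Q$ and $A$. By Minkowski's inequality we can
fix $N$ so large that
\begin{equation}\label{contr}
\sum_{P\prec Q}\gamma_A(P)^q\,\omega(P)\le2^{-q}\omega(Q)
\qquad\text{for all }Q\text{ and all }A\in\mathcal C.
\end{equation}
This fixes $\tau$, and hence the $\epsilon$ of Lemma \ref{lem:app}. From now on
constants may depend on $N$ and $\epsilon$. Let $\mathcal N\subset\mathcal C$ be
an $\epsilon$-net of $\mathcal C$ with $\#\mathcal N\lesssim1$.

\step2 \emph{Definition of $\Phi_r$ and proof of \eqref{M2}.} For
$A\in\mathcal N$ and $P\prec Q$ put
\[
\hat\gamma_A(P)=\gamma_{\bar a}(P)\ \text{ if }r_Q\ge1,\qquad
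\hat\gamma_A(P)=\gamma_A(P)\ \text{ if }r_Q<1.
\]
Let $J$ be the largest integer with $100N^J\le r$. For $x\in\Omega$, let
$Q_j(x)\in\mathcal D_j$ be the cube containing $x$, and let $j(x)$ be the least
$j$ with $\delta(x)\le N^j$. Then $Q_j(x)$ is a boundary cube for $j\ge j(x)$.
If $j(x)>J$, put $\Phi_r(x)=1$. Otherwise put
\[
\Phi_r(x)=\max_{A\in\mathcal N}\Pi_A(x),\qquad
\Pi_A(x)=\prod_{j=j(x)}^{J-1}\hat\gamma_A(Q_j(x)).
\]

Let $Q\in\mathcal D_J$, $k\ge0$ and $X_k=\{x\in Q\cap\Omega:j(x)=J-k\}$. Applying
\eqref{contr} $k$ times, starting with the smallest cubes, gives
\[
\int_{X_k}\Pi_A^q\,\omega
\le\sum_{P_k\prec\dots\prec P_1\prec Q}\omega(P_k)\prod_{i=1}^k\hat\gamma_A(P_i)^q
\le2^{-kq}\omega(Q).
\]
Define $\nu$ by $N^\nu=3/2$. Then $(r/\delta)^\nu\lesssim(3/2)^k$ on $X_k$, and
$r/\delta\lesssim1$ where $j(x)>J$. Now sum over $k$, over $A\in\mathcal N$, and
over the cubes $Q\in\mathcal D_J$ that meet $B$, all of which lie in $2B$. This
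proves \eqref{M2}.

\step3 \emph{Proof of \eqref{M1}.} By stationarity and continuity, almost surely
$a(x)\in\mathcal C$ for all $x$. If $j(x)>J$, then \eqref{M1} follows from
\eqref{mv} in $B_{N^J}(x)$. So let $j(x)\le J$ and write $Q_j=Q_j(x)$.

At the smallest scale, \eqref{mv} in $B_{\delta(x)/2}(x)$ and \eqref{cacc} give
\begin{equation}\label{bot}
|Du(x)|\lesssim\chi_0(x)\,\delta(x)^{-1}[u]_{B_{\delta(x)}(x)}
\lesssim\chi_0(x)\,e(Q_{j(x)}).
\end{equation}
At the largest scale, let $\xi\in\partial\Omega$ be nearest to $x$. Then
$16B_{Q_J}\subset B_{34N^J}(\xi)\subset B_{r/2}(x)$, so \eqref{poin} and
\eqref{decay} give
\begin{equation}\label{top}
e(Q_J)\lesssim[Du]_{B_{r/2}(x)}\lesssim(1+\kappa r)^{-2-d/2}[Du]_{B_r(x)}.
\end{equation}

For the intermediate scales, choose $A\in\mathcal N$ with $|A-a(x)|\le\epsilon$,
and put $\epsilon'=2^{-d}\epsilon$. Call $j\in(j(x),J]$ \emph{good} if
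$16\kappa N^j\le\epsilon$ and
\[
\text{either}\quad17N^j\le\rho_\epsilon(x)\qquad\text{or}\quad
N^j\ge r_{\epsilon'}(x).
\]
The ball $8B_{Q_j}$ has radius $16N^j$ and lies in $B_{17N^j}(x)$. In the first
case $N^j<1$, and Lemma \ref{lem:app}(a) applies to $A$ on this ball. In the
second case $N^j\ge1$, and Lemma \ref{lem:app}(b) applies to $\bar a$. So for
good $j$, \eqref{one} gives
\[
e(Q_{j-1})\le\hat\gamma_A(Q_{j-1})\,e(Q_j).
\]
For any other $j$, the ratio of volumes and $\hat\gamma_A\ge1/4$ give
\[
e(Q_{j-1})\le N^{1+d/2}e(Q_j)\le N^{2+d/2}\,\hat\gamma_A(Q_{j-1})\,e(Q_j).
\]
Such a $j$ satisfies $\epsilon/16<\kappa N^j\le\kappa r$ or
$\rho_\epsilon(x)/17<N^j<r_{\epsilon'}(x)$. Hence the number $b$ of these indices
obeys $N^b\lesssim(1+\kappa r)\,r_{\epsilon'}(x)/\rho_\epsilon(x)$. Multiplying
over all $j$,
\[
e(Q_{j(x)})\lesssim
\Big((1+\kappa r)\frac{r_{\epsilon'}(x)}{\rho_\epsilon(x)}\Big)^{2+d/2}
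\Phi_r(x)\,e(Q_J).
\]
With \eqref{bot} and \eqref{top}, this proves \eqref{M1} for
$\chi_1=C\chi_0(r_{\epsilon'}/\rho_\epsilon)^{2+d/2}$. This field has all moments
by \eqref{a:2} and \eqref{a:3}.
\end{proof}

\section{Calder\'on--Zygmund and resolvent estimates}\label{s6}

The main theorems follow from an estimate with no loss in the exponents.

\begin{theorem}\label{thm:4}
Let $(q,\omega)$ be admissible. There is a stationary field $\chi\ge1$ with all
moments finite, independent of $\mu$, such that for all $1<p<\infty$ and all
random $F\in L^2(\Omega)$,
\begin{equation}\label{D}
\|\chi^{-1}TF\|_{q,\omega}\lesssim\|\chi F\|_{q,\omega}\ \text{ a.s.},\qquad
\|\chi^{-1}TF\|_{q,p,\omega}\lesssim\|\chi F\|_{q,p,\omega}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{P:maj} to $(a,q,\omega)$ and to $(a^*,q',\omega')$. Denote
the results by $\chi_1,\Phi_r,\nu$ and $\chi_1^*,\Phi_r^*,\nu^*$, and put
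$\chi=\max\{\chi_1,\chi_1^*\}$.

Take a Whitney family of balls $B_i=B_{r_i}(x_i)$, $r_i=\delta(x_i)/8$, with
bounded overlap and such that the balls $\frac12B_i$ cover $\Omega$. Let
$W_i\subset\frac12B_i$ be a measurable partition of $\Omega$. With
$F_i=F\one_{B_i}$, we write on $W_i$
\begin{equation}\label{split}
TF=T_0F_i+(T-T_0)F_i+T(F-F_i).
\end{equation}

\step1 \emph{The second term.} Let $S=T-T_0$. For any $G\in L^2$, the field $SG$
has the form $Du$ with $u$ solving the homogeneous equation in $\Omega$. The
same holds for $S^*G$ and the adjoint equation. By \eqref{mv} and the $L^2$
bounds,
\[
|SG(y)|+|S^*G(y)|\lesssim\chi(y)\,r_i^{-d/2}\|G\|_{L^2}\qquad\text{for }y\in B_i.
\]
By duality, the bound for $S^*$ gives
$\|SF_i\|_{L^2}\lesssim r_i^{-d/2}\int_{B_i}\chi|F|$. Using \eqref{mv} once more,
\begin{equation}\label{near}
|SF_i(x)|\lesssim\chi(x)\fint_{B_i}\chi|F|\le\chi(x)\,\mathcal M(\chi F)(x)
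\qquad\text{for }x\in W_i.
\end{equation}

\step2 \emph{The third term.} Fix $x\in W_i$. For $r\in2^{\mathbb Z}$, let $F^r$
be the restriction of $F-F_i$ to $Y_r=\{y\in\Omega:2r\le|y-x|<4r\}$. The series
$\sum_rF^r$ converges in $L^2$ and its terms vanish on $B_i$. So \eqref{mv}
justifies $T(F-F_i)(x)=\sum_rTF^r(x)$.

Points outside $B_i$ are at distance at least $r_i/2\ge\delta(x)/17$ from $x$.
Hence $F^r\ne0$ forces $\delta(x)\le68r$. In that case $x$ and $Y_r$ lie in
\[
\Omega_r:=\{y\in\Omega:\delta(y)\le72r\}.
\]
If $G$ is supported in $B_r(x)$ and $y\in Y_r$, then $T^*G$ comes from a local
solution of the adjoint equation in $B_r(y)$. By \eqref{M1},
$|T^*G(y)|\lesssim\chi(y)\Phi_r^*(y)r^{-d/2}\|G\|_{L^2}$. By duality,
\[
[TF^r]_{B_r(x)}\lesssim r^{-d}\int_{Y_r}\Phi_r^*\,\chi|F|.
\]
Also $TF^r$ comes from a local solution in $B_r(x)$. A second use of \eqref{M1}
gives
\begin{equation}\label{far}
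|T(F-F_i)(x)|\lesssim\chi(x)\,\mathcal P(\chi|F|)(x),
\end{equation}
where $\mathcal P$ is the positive deterministic operator
\[
\mathcal Ph(x):=\sum_{r\in2^{\mathbb Z}}\one_{\Omega_r}(x)\,\Phi_r(x)\,r^{-d}
\int_{B_{4r}(x)\cap\Omega_r}\Phi_r^*\,h.
\]

\step3 \emph{$\mathcal P$ is bounded on $L^q(\omega)$.} For each $r$ take a
family $\mathcal B_r$ of balls of radius $5r$, with bounded overlap, such that
every ball of radius $4r$ lies in one of them. For $h,k\ge0$,
\[
\int k\,\mathcal Ph\lesssim\sum_r\sum_{B\in\mathcal B_r}\frac1{|B|}
\int_{B\cap\Omega_r}\Phi_rk\int_{B\cap\Omega_r}\Phi_r^*h.
\]
By H\"older's inequality and \eqref{M2},
\begin{align*}
\int_{B\cap\Omega_r}\Phi_rk&\lesssim\omega(B)^{1/q}\,
\|\one_{B\cap\Omega_r}(\delta/r)^{\nu}k\|_{q',\omega'},\\
\int_{B\cap\Omega_r}\Phi_r^*h&\lesssim\omega'(B)^{1/q'}\,
\|\one_{B\cap\Omega_r}(\delta/r)^{\nu^*}h\|_{q,\omega}.
\end{align*}
The $A_q$ condition says that $\omega(B)^{1/q}\omega'(B)^{1/q'}\lesssim|B|$.
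Moreover $\sum_r\one_{\Omega_r}(\delta/r)^s\lesssim_s1$ for every $s>0$.
H\"older's inequality in $(r,B)$ therefore gives
$\int k\,\mathcal Ph\lesssim\|k\|_{q',\omega'}\|h\|_{q,\omega}$.

\step4 \emph{Conclusion.} Put
$\mathcal P_1h=\mathcal Ph+\sum_i\one_{W_i}\fint_{B_i}h$. By Step 3 and the
maximal inequality, $\mathcal P_1$ is bounded on $L^q(\omega)$. By
\eqref{split}--\eqref{far},
\[
\chi^{-1}|TF|\lesssim\sum_i\one_{W_i}\chi_0^{-1}|T_0F_i|+\mathcal P_1(\chi|F|).
\]
By \eqref{whole} and bounded overlap, the $q$-th power of the mixed norm of the
sum is at most
\[
\sum_i\|\chi_0^{-1}T_0F_i\|_{q,p,\omega}^q
\lesssim\sum_i\|\chi F_i\|_{q,p,\omega}^q\lesssim\|\chi F\|_{q,p,\omega}^q.
\]
The kernel of $\mathcal P_1$ is nonnegative and deterministic, so Minkowski's
inequality gives
\[
\big\langle\mathcal P_1(\chi|F|)^p\big\rangle^{1/p}
\le\mathcal P_1\big(\langle|\chi F|^p\rangle^{1/p}\big).
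\]
This proves the second estimate in \eqref{D}. Omitting the expectations proves
the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $p<p_1<\bar p$. The moments of $\chi(x)$ are finite and independent of $x$.
So H\"older's inequality in probability and \eqref{D} give
\begin{equation}\label{E}
\|TF\|_{q,p,\omega}\lesssim\|\chi^{-1}TF\|_{q,p_1,\omega}
\lesssim\|\chi F\|_{q,p_1,\omega}\lesssim\|F\|_{q,\bar p,\omega}.
\end{equation}
In the same way $\|T^*G\|_{q',\bar p',\omega'}\lesssim\|G\|_{q',p',\omega'}$.

Split $g=\kappa g/m+g/(\delta m)$ and, correspondingly, $u=u_1+u_2$. Here
$Du_1=T(-f,g/m)$, which is controlled by \eqref{E}, and $u_2\in V$ has
right-hand side $g/(\delta m)$. Let $k\ge0$ be a bounded random function
supported in a fixed ball. Put $G=k\,Du_2/|Du_2|$, with $G=0$ where $Du_2=0$,
and write $T^*G=Dz$. Then $\int k|Du_2|=\int(g/m)(\bar z/\delta)$. By
\eqref{hardy},
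\[
\Big\langle\int k|Du_2|\Big\rangle
\le\|g/m\|_{q,\bar p,\omega}\|z/\delta\|_{q',\bar p',\omega'}
\lesssim\|g/m\|_{q,\bar p,\omega}\|k\|_{q',p',\omega'}.
\]
Taking the supremum over $k$ gives
$\|Du_2\|_{q,p,\omega}\lesssim\|g/m\|_{q,\bar p,\omega}$. Finally
$|mu|\le|Du|+|u|/\delta$, and \eqref{hardy} completes the proof of \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (a) is the case $\mu=0$, $g=0$ of Theorem \ref{thm:3}.

For (b), let $f\in L^2(\Omega)$ be deterministic. Let $u_R,u_0\in V_0$ be the
solutions for the coefficients $a(R\,\cdot)$ and $\bar a$. After rescaling, the
hypothesis reads $\|\nabla u_R\|_{q,p,\omega}\le C\|f\|_{q,\omega}$. The $u_R$ are
bounded in $V_0$ by a deterministic constant. By qualitative homogenization
(see \cite[Section 2.1]{GNO}), almost surely every weak limit point as
$R\to\infty$ solves the homogenized equation, and so equals $u_0$. For bounded
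$h$ with compact support, dominated convergence gives
\[
\Big|\int h\cdot\nabla u_0\Big|
=\lim_{R\to\infty}\Big|\int h\cdot\langle\nabla u_R\rangle\Big|
\le C\|h\|_{q',\omega'}\|f\|_{q,\omega}.
\]
Hence $K_{\bar a}(q,\omega)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The set $\mathcal C$ lies in a compact set $\mathcal C_\lambda$ of elliptic
tensors, symmetric if $n\ge2$, which depends only on $d,n,\lambda$. By Lemma
\ref{lem:const}(a), each $A\in\mathcal C_\lambda$ has an exponent $q_A>q_0$ with
$K_A(q_A,1)+K_A(q_A',1)<\infty$. By the Neumann series, the same exponent works
in a neighborhood of $A$. Cover $\mathcal C_\lambda$ by finitely many such
neighborhoods, and let $q_1$ be the least of their exponents. By interpolation,
$(q,1)$ is admissible for $q_1'<q<q_1$. Now apply Theorem \ref{thm:2}(a), noting
that $M_0$ and $K_A(q,1)$ are invariant under dilations.
\end{proof}

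\section{Appendix}\label{s7}

\begin{lemma}[real-variable facts]\label{lem:w}
Let $1<p,q<\infty$.
\begin{itemize}
\item[(a)] If $\omega\in A_q$, then $\omega$ is doubling, $\omega'\in A_{q'}$,
$\mathcal M$ is bounded on $L^q(\omega)$, and $\omega\in A_{q/s}$ for some
$s>1$. All constants, and $s$, are controlled by $d$, $q$ and an upper bound for
$[\omega]_{A_q}$. Moreover,
\begin{equation}\label{avg}
\omega(B)\Big(\fint_B|h|\Big)^q\le[\omega]_{A_q}\int_B|h|^q\omega.
\end{equation}
\item[(b)] Suppose that $\|h_1\|_{p,w}\le C([w]_{A_p})\|h_2\|_{p,w}$ for all
$w\in A_p$, with $C(\cdot)$ nondecreasing. Then
$\|h_1\|_{q,\omega}\le C'\|h_2\|_{q,\omega}$ for all $\omega\in A_q$, where $C'$
depends only on $d,p,q,[\omega]_{A_q}$ and $C(\cdot)$.
\item[(c)] Let $0<s_0<s_1$ and $h\in L^{s_1}_{\rm loc}(O)$. Suppose that
$(\fint_B|h|^{s_1})^{1/s_1}\le C(\fint_{2B}|h|^{s_0})^{1/s_0}$ whenever
$2B\Subset O$. Then, with another constant, the same holds with $s_0$ replaced
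by any $s>0$ and $2B$ by any $tB\subset O$, $t>1$.
\end{itemize}
\end{lemma}

For (a), and for Rubio de Francia's theorem (b), see \cite{CMP}. Part (c) is the
standard self-improvement of weak reverse H\"older inequalities; see \cite{IN}.

\begin{lemma}[Lerner {\cite[Section 4]{Le}}]\label{lem:lerner}
Let $1\le s<\infty$ and let $S$ be sublinear. Suppose that both $S$ and
\[
\mathcal M_Sf(x)=\sup_{Q\ni x}\|S(f\one_{\R^d\setminus3Q})\|_{L^\infty(Q)},
\]
with the supremum over cubes, are of weak type $(s,s)$. Then $S$ is bounded on
$L^p(w)$ for $s<p<\infty$ and $w\in A_{p/s}$. The bound depends only on $d,p,s$
and upper bounds for $[w]_{A_{p/s}}$ and the two weak-type norms.
\end{lemma}

\begin{lemma}[Gloria, Neukamm and Otto {\cite[Theorem 1]{GNO}}]\label{lem:gno}
There are $\epsilon_0>0$ and $C$, depending only on $d,n,\lambda$, such that
every solution of $\nabla\cdot a\nabla v=0$ in $B_R(x)$ satisfies
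$[\nabla v]_{B_r(x)}\le C[\nabla v]_{B_R(x)}$ for $r_{\epsilon_0}(x)\le r\le R$.
\end{lemma}

\begin{lemma}[constant coefficients]\label{lem:const}
For a constant elliptic tensor $A$, we have $K_A(q,\omega)<\infty$ in each of the
following cases.
\begin{itemize}
\item[(a)] $\Omega$ is a bounded Lipschitz domain, $n=1$ or $A=A^*$, $\omega=1$,
and $q_A'\le q\le q_A$ for some $q_A>q_0$, with $q_0$ as in Theorem \ref{thm:1}.
\item[(b)] $\Omega$ and $A$ are as in (a), $q=2$, and
$\omega=\dist(\cdot,\partial\Omega)^s$ with $|s|<1$.
\item[(c)] $\Omega$ is a bounded $C^1$ domain, $1<q<\infty$ and $\omega\in A_q$.
\item[(d)] $\Omega$ is a half-space, or $\Omega\ne\R^d$ is convex and $n=1$;
$1<q<\infty$ and $\omega\in A_q$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=1$ only the symmetric part of $A$ enters the equation, so (a) follows from
\cite{JK} by a linear change of variables. For systems it is in \cite{GSS}. Part
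(b) is contained in \cite[Theorem 1.3]{Shen}, and (c) in \cite{BDS}.

For (d), we apply Lemma \ref{lem:abs}, with constant $\chi$, to
$f\mapsto\nabla v$. It suffices to show that
$|\nabla v(x)|\lesssim\fint_{B_r(x)}|\nabla v|$ for $x\in\Omega$ and local
$A$- or $A^*$-solutions $v$ in $B_r(x)$. If $\delta(x)\ge r/8$, this is the
interior estimate. Otherwise let $\xi\in\partial\Omega$ be nearest to $x$. The
classical boundary gradient estimate, proved by barriers in the convex case,
gives $|\nabla v(x)|\lesssim r^{-1}[v]_{B_{r/4}(\xi)}$. By \eqref{cacc} and
\eqref{thick}, this is at most $C\fint_{B_{r/2}(\xi)}|\nabla v|$.
\end{proof}

\end{document}
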